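# Following a moving qubit with wave plates: how many plates are needed, and which ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stack of rotatable wave plates can prepare every polarization state, but no single continuous rule assigns plate angles to the whole Bloch sphere. We ask when the unavoidable changes of chart can be made while the target moves, with no output error and with bounded plate speeds. Exactly three plates are needed to prepare a moving state from a fixed input. Exactly four are needed to convert one moving state into another, or to realize a moving $SU(2)$ gate. The lower bounds hold for all retardances. We classify all four-plate gadgets that follow moving gates by four linear inequalities, and extend the criterion to broad families of longer stacks. Both Simon–Mukunda gadgets fail the criterion, while three quarter-wave plates and one half-wave plate satisfy it.

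## I. Introduction

*The Poincaré sphere surface, where polarizations are represented, can not be parametrized in angle coordinates without forming poles.* This remark of Sandel and Noé [1] concerns optical communication, but it applies to any laboratory that prepares a qubit by turning knobs.

Valle, Brugger, Rizzuti and Duarte [2] approached the same fact through the Hopf fibration. They covered the Bloch sphere by sending two input states through the four-plate gadget of Simon and Mukunda [3], and they related the two inputs to the two charts of a sphere. Their construction treats each target separately. When the target moves, the apparatus must pass from one chart to another without disturbing the light.

We determine how many plates this requires. In the table, Q and H denote quarter- and half-wave plates. The middle column is known [4, 5], and the last is proved here.

| Task | Fewest plates to reach each target | Fewest plates to follow a moving target |
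|---|---|---|
| Fixed input to arbitrary output | 2 | **3** (QQQ or QQH, depending on the input) |
| Arbitrary input to arbitrary output | 2 | **4** (QQQH) |
| Arbitrary $SU(2)$ gate | 3 | **4** (QQQH) |

Section II formulates the problem and states the results. Section III translates plate settings into spherical polygons, and Sec. IV treats states. Sections V and VI give the obstruction and the construction for gates. Section VII compares the results with earlier work, and Sec. VIII concludes. Three lemmas are proved in the appendices.

## II. Motivation

We use the circular basis, so the north pole $N$ of the Bloch sphere is a circular polarization. Write
$$
[a,b]=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix},\qquad W_\delta(\varphi)=[c_\delta,\,s_\delta e^{i\varphi}],\qquad Z(\gamma)=[e^{i\gamma},0],
$$
where $c_\delta=\cos(\delta/2)$ and $s_\delta=\sin(\delta/2)$. The matrix $W_\delta(\varphi)$ describes a plate of retardance $\delta$, and $\varphi$ is twice its mechanical angle, up to a constant. Up to a sign and a shift of $\varphi$, every nontrivial plate has $\delta\in(0,\pi]$. A stack realizes
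$$
F(\boldsymbol\varphi)=W_{\delta_1}(\varphi_1)\cdots W_{\delta_n}(\varphi_n),\qquad \boldsymbol\varphi\in T^n .
$$
We also let these matrices act on the sphere as rotations. The three tasks correspond to three maps:

- *states:* $\boldsymbol\varphi\mapsto F(\boldsymbol\varphi)u\in S^2$, with $u$ fixed;
- *conversions:* $(\boldsymbol\varphi,u)\mapsto(u,F(\boldsymbol\varphi)u)\in S^2\times S^2$;
- *gates:* $\boldsymbol\varphi\mapsto F(\boldsymbol\varphi)\in SU(2)$.

None of them has a continuous right inverse. A continuous map from a sphere of dimension at least two into $T^n$ lifts to $\mathbb R^n$, so a right inverse would contract the sphere. This obstruction is familiar in robotics [6, 7]. One chart is therefore never enough, and we allow a controller with memory.

**Definition.** A smooth map $f:X\to Y$ between compact connected Riemannian manifolds *tracks* if there are a starting point $x_0$, a constant $C$ and a rule with the following property. To every 1-Lipschitz curve $y(t)$, $t\ge0$, starting at $f(x_0)$, the rule assigns a $C$-Lipschitz curve $x(t)$ starting at $x_0$ such that $f(x(t))=y(t)$. The value $x(t)$ depends only on $y|_{[0,t]}$.

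Ignoring the sign of a gate changes nothing, since paths in $SO(3)$ lift to $SU(2)$. Put $\mu_j=\min(\delta_j,\pi-\delta_j)$.

**Theorem 1.** *With circular input, a stack tracks states if and only if $\sum_j\mu_j>\pi$. For every fixed input, the least number of plates that tracks states is three.*

**Theorem 2.** *No stack of three or fewer plates tracks conversions. Every stack that tracks gates also tracks conversions.*

The order of the plates will turn out to be irrelevant. For gates, label them so that $\delta_1\ge\dots\ge\delta_n$. For $S\subset\{2,\dots,n\}$ put
$$
L_S=\sum_{j\in S}(\pi-\delta_j)+\sum_{j\ge2,\ j\notin S}\delta_j .
$$

**Theorem 3.** *If a stack tracks gates, then*
$$
L_S>\pi\ \text{ for all odd }|S|,\qquad L_S>2\pi-\delta_1\ \text{ for all even }|S|. \tag{1}
$$
*Conversely, (1) implies that the stack tracks gates in each of these cases:*

- *(a) $n\le4$;*
- *(b) $\delta_1=\pi$;*
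- *(c) $\delta_2\le\pi/2$;*
- *(d) $\delta_1>\delta_2$ and an odd number of the retardances exceed $\pi/2$.*

Condition (1) is impossible for $n\le3$. This is immediate for $n\le 2$, and for $n=3$ it follows from $L_\emptyset+L_{\{2,3\}}=2\pi$. Four plates track gates exactly when
$$
\delta_1+\delta_2+\delta_3+\delta_4>2\pi,\quad \delta_1+\delta_4>\delta_2+\delta_3,\quad \delta_2<\delta_3+\delta_4,\quad \delta_2+\delta_3+\delta_4<2\pi. \tag{2}
$$

In case (c), the proof shows that the criterion is simply $\sum_j\delta_j>2\pi$. A stack of Q and H plates therefore tracks gates exactly when it contains at least three Q's and one H, or at least five Q's. In particular, neither the QHQH gadget of [2, 3] nor the minimal QHQ gadget of [4] tracks gates.

## III. The relation between plate settings and spherical polygons

Call a point of $X$ *regular* if $df$ is onto there. A *leaf* is a path component of the set of regular points in a fibre of $f$. Motion along a leaf is invisible at the output. The following lemma is proved in Appendix A.

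**Lemma 1.**

1. *Every point visited by a tracking rule is regular.*
2. *If $f$ tracks and $\dim X=\dim Y$, then $f$ is a covering map.*
3. *Let $K$ be a compact set of regular points with $f(K)=Y$. If any two points of $K$ with the same image lie on one leaf, then $f$ tracks.*

A setting of the plates defines a spherical chain
$$
u_0=N,\qquad u_j=W_{\delta_1}(\varphi_1)\cdots W_{\delta_j}(\varphi_j)N,
$$
with side lengths $\delta_j$. The chain is closed exactly when $F$ is diagonal. We have
$$
Z(\gamma)W_\delta(\varphi)=W_\delta(\varphi-2\gamma)Z(\gamma), \tag{3}
$$
so turning plate $j$ at unit rate gives the output the angular velocity $\mathbf e_j=u_{j-1}-u_j$. The gate map is thus regular when the $\mathbf e_j$ span $\mathbb R^3$. The other two maps are regular when the vectors $\mathbf e_j\times v$ span the tangent plane at the output $v$.

Two adjacent plates multiply to
$$
W_\delta(\varphi)W_{\delta'}(\varphi+\alpha)=\big[c_\delta c_{\delta'}-s_\delta s_{\delta'}e^{i\alpha},\ e^{i\varphi}(s_\delta c_{\delta'}+c_\delta s_{\delta'}e^{i\alpha})\big]. \tag{4}
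$$
This gives two operations on stacks.

*Swapping.* For $\delta\ne\delta'$, the product (4) equals $W_{\delta'}(\varphi+\chi)W_\delta(\varphi+\chi+\alpha)$, where
$$
e^{i\chi}=\frac{s_\delta c_{\delta'}+c_\delta s_{\delta'}e^{i\alpha}}{c_\delta s_{\delta'}+s_\delta c_{\delta'}e^{i\alpha}}. \tag{5}
$$
This change of angles is a diffeomorphism of $T^2$, so the order of the plates does not affect tracking. In particular, we may *discard* a plate by moving it to the output end and holding it still.

*Merging.* If $\alpha$ is held fixed, (4) equals $Z(\rho)W_\ell(\varphi+\beta)$, with
$$
\cos\ell=\cos\delta\cos\delta'-\sin\delta\sin\delta'\cos\alpha .
$$
The effective retardance $\ell$ can be any number in
$$
J[\delta,\delta']=\big[\,|\delta-\delta'|,\ \pi-|\pi-\delta-\delta'|\,\big].
$$
The phases $\rho,\beta$ depend continuously on $(\delta,\delta',\alpha)$ while $0<\ell<\pi$. By (3), the factor $Z(\rho)$ can be moved to the far left, where it only rotates the target. If a merged stack tracks, so does the original one.

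For four plates $(\delta,p,q,r)$, the odd and even parts of (1) become, respectively,
$$
|q-r|<p<\pi-|\pi-q-r|, \tag{T}
$$
$$
p\in I_\delta:=\big(\pi-\delta+|\pi-q-r|,\ \ \delta-|q-r|\big). \tag{G}
$$
Each condition is symmetric in $p,q,r$, and (G) implies $p,q,r<\delta$. Appendix B proves the following reduction.

**Lemma 2.** *Suppose $\delta_1+\sum_{j\ge2}\mu_j>2\pi$. Assume either that $\delta_1=\pi$, or that the indices $j\ge2$ with $\delta_j>\pi/2$ are even in number and all satisfy $\delta_j<\delta_1$. Then merging and discarding produce four plates satisfying (T) and (G). If $\delta_1=\pi$, the first plate is left untouched.*

## IV. Preparing a moving state

### Proof of Theorem 1

*Necessity.* Take the input $N$ and suppose $\sum\mu_j\le\pi$. Set $\epsilon_0=1$. Let $\epsilon_j=-\epsilon_{j-1}$ if $\delta_j>\pi/2$, and $\epsilon_j=\epsilon_{j-1}$ otherwise. The chain $\epsilon_ju_j$ has side lengths $\mu_j$.

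For the target $v=-\epsilon_nN$, this chain must join the two poles. Its length is at most $\pi$, so it is a meridian. All the $\mathbf e_j$ and $v$ then lie in one plane, and the vectors $\mathbf e_j\times v$ are parallel. This target has no regular preimage, so tracking is impossible.

*Sufficiency.* Suppose $\sum\mu_j>\pi$. Apply Lemma 2 with an additional, fictitious half-wave plate as the first plate. The real stack reduces to three plates $p,q,r$ such that both $p$ and $\pi-p$ lie in the interior of $J[q,r]$.

For $d\in[0,\pi]$ put $\ell(d)=p+(\pi-2p)d/\pi$. The triples $(p,\ell,d)$ with $d\in J[p,\ell]$ form a convex set containing $(p,p,0)$ and $(p,\pi-p,\pi)$. Hence $d\in J[p,\ell(d)]$.

Merge $q$ and $r$ to $\ell(d)$, using a relative angle in $(0,\pi)$. Then choose the relative angle in $[0,\pi]$ between $p$ and the merged plate so that the output has polar angle $d$. These choices are continuous in $d$. Let $K$ consist of all common rotations of the resulting settings.

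Each pole has a circle of preimages in $K$, and every other state has exactly one. The triangle $u_1u_2u_3$ has sides $q,r,\ell(d)$ and is nondegenerate, so
$$
(\mathbf e_2\times\mathbf e_3)\cdot u_3=\det(u_1,u_2,u_3)\ne0 .
$$
Thus $K$ is regular, and Lemma 1(3) applies.

*The least number.* One plate has no regular settings. Two plates would give a covering $T^2\to S^2$ by Lemma 1(2), which is impossible. For a circular input, QQQ satisfies the criterion.

For an input of polar angle $\theta\in(0,\pi)$, let the light meet a half-wave plate first. It leaves with polar angle $\pi-\theta$ and longitude $2\varphi+\text{const}$. Up to this doubling of the angle, it is the output of a plate of retardance $\pi-\theta$ with input $N$. Two further quarter-wave plates give $\sum\mu_j=\pi+\min(\theta,\pi-\theta)>\pi$. ∎

The last argument also applies to the gadget of [2], where linearly polarized light meets a half-wave plate first. It gives $\sum\mu_j=3\pi/2$. That gadget therefore follows every moving state from the single input $|0\rangle$, and the second input is unnecessary.

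### Proof of Theorem 2

Suppose three plates track conversions. Steer the target to $(N,N)$, and let $\boldsymbol\varphi^*$ be the resulting setting. The chain is closed, so $\mathbf e_1+\mathbf e_2+\mathbf e_3=0$. Regularity then requires $(\mathbf e_1\times\mathbf e_2)\cdot N\ne0$. With fewer plates, closure would already contradict regularity.

The matrix $F(\boldsymbol\varphi^*)$ is diagonal, so $F$ is constant on the circle
$$
\mathcal C=\{\boldsymbol\varphi^*+\theta(1,1,1)\}.
$$
Along $\mathcal C$, the vector $\mathbf e_1\times\mathbf e_2$ rotates about the polar axis.

Now move the input $u(t)$ smoothly from $N$ to $-N$, and request the output $v(t)=F(\boldsymbol\varphi^*)u(t)$. Every point of $\mathcal C$ meets this request at every time. Near a regular solution, the solutions $(\boldsymbol\varphi,t)$ form a surface. At a regular point of $\mathcal C$, this surface coincides locally with $\mathcal C\times\mathbb R$.

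The controller visits only regular points, so it cannot leave $\mathcal C$. Consequently $(\mathbf e_1\times\mathbf e_2)\cdot v(t)$ has opposite signs at the two ends of the motion. Where it vanishes, the setting is singular. This is a contradiction.

For the second assertion, let $U(t)$ rotate with angular velocity $v\times\dot v-U(u\times\dot u)$. This rule is causal, has speed at most $|\dot u|+|\dot v|$, and preserves $Uu=v$. Tracking $U(t)$ therefore tracks the conversion. ∎

## V. An obstruction from the geometric phase

We now prove that (1) is necessary. If $F=Z(\gamma)$, then $\gamma$ is the geometric phase of the closed chain. A tracking gadget must be able to increase this phase indefinitely.

**Lemma 3.** *Consider plates with retardances in $[0,\pi]$, and single out one whose retardance $\delta$ is largest. Let $S$ be a set of other plates with $|S|$ even. Let $L$ be the total retardance of all the other plates, after each $\delta_j$ in $S$ is replaced by $\pi-\delta_j$. If $\delta+L<2\pi$, then $\gamma\in\mathbb R$ varies by at most $2\pi+\pi|S|$ along any continuous path of solutions of $F=Z(\gamma)$.*

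*Proof.* Swap the plates so that $S$ consists of adjacent pairs, with relative angles $\alpha_k$. Equation (4) gives
$$
W_{\delta_i}(\varphi)W_{\delta_j}(\varphi+\alpha)=Z(\alpha+\pi)\,W_{\pi-\delta_i}(\psi)W_{\pi-\delta_j}(\psi-\alpha),\qquad \psi=\varphi+2\alpha+\pi .
$$
Apply this to every pair and move the diagonal factors to the left. We obtain a stack of total retardance $\delta+L$ whose product is $Z(\gamma')$, where $\gamma'=\gamma-\sum_k(\alpha_k+\pi)$.

On the unit sphere $SU(2)$, this product lies within distance $(\delta+L)/2<\pi$ of the identity. Hence $\gamma'\not\equiv\pi\pmod{2\pi}$.

Suppose some $\alpha_k\equiv\pi$. The corresponding new pair is then a single plate of retardance $|\delta_i-\delta_j|$. This reduces $L$ by $2\min(\pi-\delta_i,\pi-\delta_j)\ge2(\pi-\delta)$. The new chain is closed and has one side $\delta$, while its other sides total at most $L-2(\pi-\delta)<\delta$. This violates the triangle inequality.

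Thus $\gamma'$ and each $\alpha_k$ stay in intervals of length $2\pi$. ∎

Suppose a stack tracks gates but violates (1) for some $S$.

- If $|S|$ is even, request the gate $Z(t)$.
- If $|S|$ is odd, request $W_{\delta_1}(0)^{-1}Z(t)$. Add $W_{\delta_1}(0)$ to the left of the stack and include this new plate in $S$.

In either case we obtain a list of plates with $\delta+L\le2\pi$. We also obtain a path of regular solutions along which $\gamma$ increases by more than $2\pi+\pi|S|$.

By the implicit function theorem, such a compact path survives a small change of the retardances. Move them slightly along the segment towards the list that equals $\pi$ on $S$ and on the distinguished plate, and $0$ elsewhere. That list has $\delta+L=\pi$. The distinguished retardance remains largest, and the inequality becomes strict. This contradicts Lemma 3, so (1) is necessary.

## VI. Building a tracking gadget for SU(2)

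Let $(\delta,p,q,r)$ satisfy (T) and (G). Write the target as $W_d(\varphi_0)^{-1}Z(\gamma)$, with $d\in[0,\pi]$. The triple $(d,\varphi_0,\gamma)$ is unique for $0<d<\pi$. For $d=0$ or $d=\pi$, a circle of triples gives the same target. We must solve
$$
W_d(\varphi_0)W_\delta(\varphi_1)W_p(\varphi_2)W_q(\varphi_3)W_r(\varphi_4)=Z(\gamma). \tag{6}
$$
A common rotation of the five angles preserves (6), so we can always impose the prescribed $\varphi_0$.

The five edge vectors of this closed chain sum to zero. A solution that is regular for the five-factor product is therefore regular for the four physical plates.

**Four factors.** Let $h\le\pi$ and $\ell\in I_h$. We first solve $W_hW_\ell W_qW_r=Z(\gamma)$, written as
$$
W_hW_\ell=Z(\gamma)(W_qW_r)^{-1}.
$$
By (4), the upper-left entry of the left side runs over a circle with centre $m_1=c_hc_\ell$ and radius $\varrho_1=s_hs_\ell$. That of the right side runs over a circle with centre $me^{i\gamma}$ and radius $\varrho$, where
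$$
m=c_qc_r,\qquad \varrho=s_qs_r .
$$
The condition $\ell\in I_h$ says that $h-\ell>|q-r|$, $h+\ell>q+r$ and $h+\ell>2\pi-q-r$. Since $m_1\pm\varrho_1=\cos\frac{h\mp\ell}2$ and $m\pm\varrho=\cos\frac{q\mp r}2$, it follows that
$$
|\varrho_1-\varrho|<m-m_1\le m+m_1<\varrho_1+\varrho .
$$
The two circles therefore cross transversally for every $\gamma$. Choose the crossing to the left of the directed line of centres.

This crossing has modulus at most $\cos\frac{h-\ell}2<1$. The lower-left entries are thus nonzero and of equal modulus, and a unique common rotation of the last two plates makes them agree.

The solution is continuous in $(h,\ell,\gamma)$ and periodic in $\gamma$. It is also regular. Indeed, the two sides trace the preimages of the two circles under $[a,b]\mapsto a$, which is a submersion for $|a|<1$, and these preimages are transverse.

**Five factors.** Consider $W_hW_{h'}W_pW_qW_r=Z(\gamma)$. Fix the relative angle $x$ between the second and third factors, and suppose they merge to some $\ell\in I_h$. By (3), the preceding construction gives a continuous family of regular solutions. Denote it by $\Sigma(h,h',x,\gamma)$.

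**Two charts.** For $0\le d\le\delta$, conditions (T) and (G) give
$$
|d-p|\le\max(p,\delta-p)<\delta-|q-r|,
$$
$$
\pi-|\pi-d-p|\ge\min(p,2\pi-\delta-p)>\pi-\delta+|\pi-q-r| .
$$
Hence $J[d,p]$ meets $I_\delta$.

Because $\cos\ell$ is affine in $\cos x$, the values of $\cos x$ that give $\ell\in I_\delta$ form a nonempty interval. Each such value remains admissible for nearby $d$. A partition of unity gives a continuous admissible choice $x(d)\in[0,\pi]$, equal to a constant $x^*$ near $d=\delta$. We obtain two families of regular solutions of (6).

- The *outer chart*, for $0\le d<\delta$, is $\Sigma(\delta,d,x(d),\gamma)$ with its first two factors swapped by (5).
- The *inner chart* is $\Sigma(d,\delta,x^*,\gamma)$. It is defined from slightly below $d=\delta$ up to $d=\pi$, because $I_d$ is open and grows with $d$.

If $\delta=\pi$, the swap is simply $\chi=-\alpha$. It remains valid at $d=\pi$, so the outer family covers all targets. If $\delta<\pi$, we use the following lemma, proved in Appendix C.

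**Lemma 4.** *For sufficiently small $\varepsilon>0$, the two charts lie on the same leaf over every target with $d=\delta-\varepsilon$.*

Let $K$ consist of the physical settings in the outer chart for $d\le\delta-\varepsilon$ and in the inner chart for $d\ge\delta-\varepsilon$. If $\delta=\pi$, use the outer family throughout.

The set $K$ is compact and regular. It meets each fibre in one point, in two points of one leaf, or in a continuous image of a circle. Lemma 1(3) shows that the stack tracks gates, which proves case (a).

In cases (b)–(d), apply (1) to $S=\{j\ge2:\delta_j>\pi/2\}$. This gives $\delta_1+\sum_{j\ge2}\mu_j>2\pi$, and Lemma 2 reduces the stack to four plates satisfying (T) and (G). Theorem 3 follows. ∎

The criterion tolerates substantial detuning. Multiply all retardances of QQQH by $\lambda$, replacing $\lambda\pi$ by $(2-\lambda)\pi$ when $\lambda>1$. By (2), the gadget tracks gates throughout $4/5<\lambda<4/3$ and fails at both endpoints.

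## VII. Other approaches

Most work on polarization gadgets concerns reaching one target at a time. Simon and Mukunda [3, 4] constructed the universal gadgets, and Eq. (5) extends their reordering of Q and H plates. Chen, Ding, Huang and Ye [8] showed that the three-factor scheme is essentially unique, in the equivalent language of phase-shifted microwave pulses.

The closest device is that of Shi, Trad, Chénedé and Vogl [9]. They proposed QQQH as a broadband compensator and proved that it reaches every rotation when the absolute retardance errors sum to less than $\pi/2$. They also used it experimentally to follow fibre drift by feedback. The device is therefore not new. Our contribution is an exact guarantee for every target trajectory, together with a classification of the four-plate devices that have this guarantee.

Endless polarization control has a long history. The idea of resetting elements without changing the output, which underlies Lemma 1(3), is used by Noé, Heidrich and Hoffmann [10]. Oswald and Madsen [11] gave provably endless algorithms. Both works use elements of adjustable retardance.

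Heismann [12] analysed reset-free control with three rotatable plates, and Ref. [13] gives analytic settings for a three-plate endless phase shifter. Theorem 2 does not dispute the usefulness of such controllers when small errors are tolerated. It shows that exact tracking of all conversions at bounded speed is impossible with three plates.

In robotics, Gottlieb [6] and Baker and Wampler [7] identified topological obstructions to continuous inverse kinematics, and Bhattacharya and Pivtoraiko [14] constructed continuous inverses for planar arms. Adding a fourth plate resembles the classical use of a fourth gimbal, although (2) shows that an extra angle alone is not enough. Sums of the form $L_S$ also occur in the existence conditions for spherical polygons [15]. Here they decide whether the polygon's phase can keep turning.

## VIII. Conclusion

The need for more than one chart has a definite cost in hardware.

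1. Following a moving state from a fixed input requires exactly three plates. For circular input, all successful stacks are characterized by $\sum_j\mu_j>\pi$.

2. Following a moving conversion or gate requires exactly four plates. The four-plate gadgets that follow gates are exactly those satisfying (2).

3. Condition (1) is necessary for every stack. It is also sufficient for all stacks containing a half-wave plate, and for the other families in Theorem 3.

We have not proved sufficiency of (1) for $n\ge5$ outside cases (b)–(d). Our speed bounds come from compactness, and their optimal values are not determined.

## Appendix A: Controllers and leaves

We prove Lemma 1.

*Part 1.* Suppose the rule reaches $x$ at time $t$. Continue the target along a geodesic with any unit velocity $\xi$. By causality, this choice does not change $x$. The difference quotients of the lifted curve have a limit point $w$ with $|w|\le C$ and $df_x(w)=\xi$. Thus $df_x$ is onto.

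*Part 2.* In equal dimensions, Part 1 gives $\|df^{-1}\|\le C$ on the visited set and its closure. Hence $f$ is injective on balls of a fixed radius about visited points.

Let $x$ be visited and let $x'$ be sufficiently close to it. Steer the target along a shortest geodesic from $f(x)$ to $f(x')$. The setting remains in the ball about $x$, so it ends at $x'$. The visited set thus contains a ball of fixed radius about each of its points, and so equals $X$. Therefore $f$ is a local diffeomorphism of compact manifolds, hence a covering.

*Part 3.* Take $x$ regular and $y$ near $f(x)$. Starting at $x$, lift the short geodesic from $f(x)$ to $y$ orthogonally to the fibres, and call the endpoint $\sigma(x,y)$. The map $\sigma$ is smooth, with
$$
f(\sigma(x,y))=y,\qquad \sigma(x,f(x))=x .
$$

Each pair in the compact set $P=\{(k,k')\in K^2:f(k)=f(k')\}$ is joined by a smooth path in a leaf. Moving this path with $\sigma$, and adding short paths at its ends, joins every nearby pair with equal images.

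By compactness there are a neighbourhood $\mathcal N$ of $P$, a length $\Lambda$ and a compact regular set $\mathcal B$ with the following property. Every pair in $\mathcal N$ with equal images is joined, within its fibre and within $\mathcal B$, by a path of length at most $\Lambda$.

Start in $K$ and fix a small $\tau>0$. At time $j\tau$, choose $k_j\in K$ over $y(j\tau)$. Choose such a path $g_j:[0,1]\to\mathcal B$, of constant speed, from $x(j\tau)$ to $k_j$. Set
$$
x(t)=\sigma\big(g_j(t/\tau-j),\,y(t)\big),\qquad j\tau\le t\le(j+1)\tau .
$$
The endpoint is within $O(\tau)$ of $k_j$, and $f(k_j)$ is within $\tau$ of $f(k_{j+1})$. For small $\tau$, compactness gives $(x((j+1)\tau),k_{j+1})\in\mathcal N$, so the construction continues. It is causal and exact, and its speed is at most a constant times $1+\Lambda/\tau$. ∎

If this rule is run on the target's arc length instead of time, the plate speeds are bounded by a constant times the instantaneous target speed.

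## Appendix B: Reduction to four plates

We prove Lemma 2. Write $\delta$ for the current retardance of the first plate, and call the other plates *auxiliary*.

Suppose first that all auxiliary retardances are at most $\pi/2$. The total retardance exceeds $2\pi$, so there are at least three auxiliary plates. While there are at least four, perform either of these operations whenever possible:

- merge an auxiliary plate $\nu\le\pi-\delta$ into the first plate, giving $\delta+\nu$;
- merge two auxiliary plates whose sum is at most $\pi/2$ into their sum.

Both operations preserve the total retardance.

Suppose three auxiliary plates $p,q,r$ remain. Their sum exceeds $\pi$, and each is at most $\pi/2$, so (T) holds. Moreover $\delta+r>2\pi-p-q\ge p+q$, and likewise for the permutations. Together with the bound on the total, this gives (G).

Otherwise at least four auxiliary plates $\nu_1\ge\nu_2\ge\cdots$ remain. Each exceeds $\pi-\delta$, and any two sum to more than $\pi/2$.

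If there are at least five, merge two disjoint pairs to $\pi/2$ each, keep one further plate $\nu$, and discard the rest. Since $\pi-\delta<\nu<\delta$, the triple $(\nu,\pi/2,\pi/2)$ satisfies (T) and (G).

If there are exactly four, put $q=\nu_1$ and $r=\nu_2$. Both $\nu_3+\nu_4$ and $\delta-\nu_1+\nu_2$ exceed $\pi/2$. Both also exceed $2\pi-\delta-\nu_1-\nu_2$, the lower end of $I_\delta$. Choose $p$ slightly below the smaller of the two. Then $p\in J[\nu_3,\nu_4]$, and (T) and (G) hold.

For general auxiliary retardances, run this procedure on the numbers $\mu_j$. Replacing one argument of $J$ by its supplement reflects the interval under $\ell\mapsto\pi-\ell$. Every merge of auxiliary plates can therefore be carried out physically, giving either $\ell$ or $\pi-\ell$.

In the second case of the lemma, a plate with $\delta_j>\pi/2$ has $\mu_j>\pi-\delta_1$. No group containing it is merged into the first plate. The physical triple thus differs from the computed one by an even number of supplements, which preserves (T) and (G). If plates were discarded, the triple contains $\pi/2$, and parity is immaterial.

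If $\delta_1=\pi$, first discard any other half-wave plates. The first operation then never applies. Taking a single supplement interchanges (T) and (G), so parity is again immaterial. ∎

## Appendix C: Changing charts along a leaf

We prove Lemma 4. Put $c=c_\delta>0$ and $s=s_\delta$. By rotational symmetry we may fix $\varphi_0$. Write $\varphi_1-\varphi_0=\pi+t$ and $\varphi_2-\varphi_1=x$. The upper-left entry of the first three factors in (6) is
$$
w=A+Be^{it},\qquad A=c_d(c\,c_p-s\,s_pe^{ix}),\qquad B=s_d(s\,c_p+c\,s_pe^{ix}).
$$
The last two angles can be chosen to solve (6) exactly when
$$
|w-me^{i\gamma}|=\varrho. \tag{7}
$$
If $|w|<1$, they are determined uniquely and smoothly. In that case the solution is regular exactly when the gradient of $|w-me^{i\gamma}|^2$ in $(t,x)$ is nonzero.

**Away from two phases.** At $d=\delta$ and $t=0$ we have $w=c_p$. Condition (T) says that $|c_p-m|<\varrho<c_p+m$. Thus $t=0$ solves (7) only at two phases $\pm\gamma_0$, with $\sin\gamma_0\ne0$.

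As $d\uparrow\delta$, both $\Sigma(d,\delta,x^*,\gamma)$ and $\Sigma(\delta,d,x^*,\gamma)$ converge uniformly to $\Sigma(\delta,\delta,x^*,\gamma)$. The swap (5) converges to the identity, uniformly away from $t=0$.

Fix a small $\eta>0$. For small $\varepsilon$, the two charts are therefore arbitrarily close whenever $\gamma$ is at distance at least $\eta$ from $\pm\gamma_0$. The inner chart lies in a compact regular set, so the two charts lie on the same leaf there. It remains to treat $|\gamma-\gamma_0|\le\eta$. The argument at $-\gamma_0$ is identical.

**The nearby fibres.** Put $G=A-me^{i\gamma}$ and $\zeta=c_p-me^{i\gamma_0}$, so that $|\zeta|=\varrho$. At the base point $(d,\gamma)=(\delta,\gamma_0)$ we have $G=\zeta-B$. As $x$ varies, $B$ runs over a circle with centre $s^2c_p$ and radius $s\,c\,s_p$.

Using $2c_p\operatorname{Re}\zeta=c_p^2+\varrho^2-m^2$, the powers of the points $0$ and $\zeta$ with respect to this circle are
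$$
s^2(c_p^2-c^2)\quad\text{and}\quad(c_q^2-c^2)(c_r^2-c^2). \tag{8}
$$
Both are positive because $p,q,r<\delta$. Hence $0$ and $\zeta$ lie outside the circle, and $B$ and $G$ never vanish.

For fixed $x$, the circle $t\mapsto w$ and the circle in (7) are therefore distinct. Both pass through $c_p$ and lie in the closed unit disc. They cannot share a point of modulus one, since they would be tangent there and would have no second common point.

By compactness, $B\ne0$, $G\ne0$ and $|w|<1$ hold on all fibres near the base point. Define
$$
y=2\operatorname{Im}(\bar GBe^{it}),\qquad D=4|G|^2|B|^2-(|G|^2+|B|^2-\varrho^2)^2 .
$$
Equation (7) fixes $\operatorname{Re}(\bar GBe^{it})$. It therefore identifies each nearby fibre with the curve
$$
y^2=D(x).
$$
The singular points of the fibre correspond to the multiple zeros of $D$. As a function of $x$, $D$ is a trigonometric polynomial of degree at most two.

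**Monotonicity.** At the base point, $D=4(\operatorname{Im}\bar\zeta B)^2\ge0$. Its zeros occur where $B=\lambda\zeta$ with $\lambda$ real. At such a zero,
$$
\partial_\gamma D=2\big(|B|^2+\varrho^2-|G|^2\big)\,\partial_\gamma|G|^2=8\lambda(1-\lambda)\varrho^2c_p\,m\sin\gamma_0 .
$$
By (8), the chord cut by the circle on the line $\mathbb R\zeta$ contains neither $0$ nor $\zeta$. This derivative is consequently nonzero and has the same sign at all the zeros. Reversing the direction of $\gamma$ if necessary, assume it is positive.

Choose $\eta$, and then $\varepsilon$, so small that $\partial_\gamma D>0$ wherever $D\le0$, for $d=\delta-\varepsilon$ and $|\gamma-\gamma_0|\le\eta$. On this interval,
$$
D(x,\gamma)\ge0\ \text{ and }\ \gamma'>\gamma\quad\Longrightarrow\quad D(x,\gamma')>0. \tag{9}
$$

**Following the two charts.** The inner chart has coordinates $(x^*,y_1(\gamma))$. The circles in its construction cross transversally, so $y_1\ne0$. In particular, $D$ is not identically zero in $x$, and it has at most four zeros counted with multiplicity.

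Let $\mathcal A_\gamma$ be the component of $\{x:D(x,\gamma)>0\}$ containing $x^*$. By (9), these sets increase with $\gamma$. The outer chart is a continuous path of regular points $(x_2(\gamma),y_2(\gamma))$. At both ends of the interval it lies on the same leaf as the inner chart.

We claim that $x_2(\gamma)\in\overline{\mathcal A_\gamma}$ throughout.

- The claim holds at the left end, because a leaf cannot pass beyond a simple zero or through a multiple one.
- It passes to limits from the left, because the sets increase.
- It extends to the right from an interior point of $\mathcal A_\gamma$, by continuity.
- If $x_2(\gamma)$ is an endpoint, regularity makes it a simple zero. For slightly larger $\gamma'$, the set $\{D(\cdot,\gamma')\ge0\}$ near this point is a single interval meeting $\mathcal A_\gamma$. The claim again extends.

If an endpoint of $\mathcal A_\gamma$ is a simple zero, the upper and lower branches join there. All regular points over $\overline{\mathcal A_\gamma}$ then form one leaf, which contains both charts.

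Otherwise, every endpoint is a multiple zero. There are at most four zeros, so $D(\cdot,\gamma)\ge0$ everywhere. By (9), this remains true up to the right end of the interval. On that range every zero of $D$ is singular, so $y_2$ never vanishes. At the right end, $y_2$ has the same sign as $y_1$, because the charts share a leaf there. The signs therefore agree at $\gamma$ as well. Both charts lie on the same branch over $\mathcal A_\gamma$, and hence on the same leaf. ∎

## References

[1] D. Sandel and R. Noé, *Truly endless polarization control with I&Q mode converters in X-cut, Y-propagation lithium niobate*, conference paper, University of Paderborn.

[2] V. G. Valle, L. L. Brugger, B. F. Rizzuti and C. Duarte, *Towards establishing a connection between two-level quantum systems and physical spaces*, arXiv:2312.09270.

[3] R. Simon and N. Mukunda, Phys. Lett. A **138**, 474 (1989).

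[4] R. Simon and N. Mukunda, Phys. Lett. A **143**, 165 (1990).

[5] S. G. Reddy *et al.*, *A polarization gadget with two quarter wave plates: Application to Mueller polarimetry*, arXiv:1412.7805.

[6] D. H. Gottlieb, Acta Appl. Math. **11**, 117 (1988).

[7] D. R. Baker and C. W. Wampler, Int. J. Robot. Res. **7**(2), 3 (1988).

[8] J. Chen, D. Ding, C. Huang and Q. Ye, *Compiling arbitrary single-qubit gates via the phase-shifts of microwave pulses*, arXiv:2105.02398.

[9] Q. Shi, E. Trad, J. Chénedé and T. Vogl, *Broadband polarization compensation with link segment reconstruction for quantum optical links*, arXiv:2607.17400.

[10] R. Noé, H. Heidrich and D. Hoffmann, J. Lightwave Technol. **6**, 1199 (1988).

[11] P. Oswald and C. K. Madsen, J. Lightwave Technol. **24**, 2932 (2006).

[12] F. Heismann, J. Lightwave Technol. **12**, 690 (1994).

[13] *Application of quaternions to obtain analytic solutions to systems of polarization components*, arXiv:2505.15999.

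[14] S. Bhattacharya and M. Pivtoraiko, *A classification of configuration spaces of planar robot arms with application to a continuous inverse kinematics problem*, arXiv:1309.7960.

[15] I. Biswas, Int. J. Math. **9**, 523 (1998).
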